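\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newcommand{\F}{\mathbb{F}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bu}{\mathbf{u}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Tame Galois subfields of the Hermitian function field]{Automorphisms and isomorphisms of tame Galois subfields of the Hermitian function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many maximal function fields arise as fixed fields of subgroups of $\PGU(3,q)$ in the Hermitian function field. Their automorphism groups and isomorphism classes have mostly been found one family at a time. We treat all subgroups of order prime to the characteristic, for every $q$. Suppose that the genus of the fixed field exceeds an absolute constant, and exclude an explicit list of fields of gonality at most four. Then the field has a smallest tame Hermitian Galois cover, and all isomorphisms lift to this cover. This determines the automorphism groups and the isomorphism classes. The conclusion can fail in gonality four, and it can fail for $p$-groups.
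\end{abstract}

\maketitle

\section{Introduction}

A function field of genus $g$ over $\F_{q^2}$ has at most $q^2+1+2gq$ rational places, and it is called maximal if it has exactly this many. The basic example is the Hermitian function field $\cH_q$, which belongs to the plane curve
$$X_0^{q+1}+X_1^{q+1}+X_2^{q+1}=0.$$
Every subgroup $G$ of its automorphism group $\PGU(3,q)$ gives another maximal function field $\cH_q^G$ (see \cite{GSX}). Conjugate subgroups have isomorphic fixed fields, and $N(G)/G$ acts on $\cH_q^G$, where $N(G)$ is the normalizer. The difficult question is whether there are any other isomorphisms and automorphisms.

One family for which the answer is known consists of the fields of genus $q-1$ given by
$$\cF_i:\ y^{q+1}=x^{2i}(x^2+1),\qquad d=(q+1)/2,\quad \gcd(i(i+1),d)=1.$$
Here $G$ is cyclic of order $d$. Giulietti, Hirschfeld, Korchm\'aros and Torres \cite{GHKT} found the automorphism groups and isomorphism classes for $d$ prime, and Niemann \cite{Nie} found them for all $d$. Another such family, $y^d=x^j(x^2+1)$, was studied by Beelen, Montanucci, Niemann and Quoos \cite{BMNQ}, and the case left open there is the subject of \cite{Zhu}. Automorphism groups have also been studied for Fermat curves \cite{Leo}, for $y^{q+1}=x^n(x^n+1)$ \cite{GST}, for Kummer curves defined by Chebyshev polynomials \cite{KT}, and for certain quotients by groups of order divisible by the characteristic $p$ \cite{BBTZ}.

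In this paper we replace these families by the class of all groups $G$ of order prime to $p$. We show that there is an absolute constant $g_0$ with the following property. Let $F=\cH_q^G$ have genus at least $g_0$, and assume that it is not one of the exceptional fields of Section \ref{sec:special}, all of which have gonality at most four. Then $F$ is contained in a smallest Hermitian function field $\widehat F\subseteq\cH_q$ that is Galois over $F$, and every isomorphism $F\to F'$ between two such fields extends to an isomorphism $\widehat F\to\widehat{F'}$ (Theorems \ref{thm:cover} and \ref{thm:main}). If the genus is also at least $q^{2/3}/2$, or if $\log_p q$ is a power of two, then $\widehat F=\cH_q$, and we get
$$\aut(\cH_q^G)=N(G)/G,\qquad \cH_q^G\simeq\cH_q^{G'}\iff G\text{ and }G'\text{ are conjugate},$$
for every $G'$ of order prime to $p$ (Corollary \ref{cor:main}).

For large $q$ this contains the classification in \cite{Nie}, apart from the single isomorphism class of $\cF_1$, which has gonality four. We do not compute $g_0$, so we obtain nothing for small $q$. In Section \ref{sec:sharp} we show that neither the exceptional fields nor the condition on $|G|$ can simply be dropped.

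The main tool is that functions of small degree on $F$ extend to the plane. They therefore single out either a rational subfield of $F$ or a rational surface containing the curve. On this line or surface, two Hermitian covers give a unit equation, whose non-trivial solutions turn out to be Hermitian forms. Several ingredients are known. The extension lemma is in the spirit of \cite{GR,Laz}, and the link between pencils and lattice width appears in \cite{CC}. Unit equations are treated by differentiating and extracting $p$-th roots, as in \cite{Vol,DM}. A dihedral Galois closure is combined with Dickson's classification in \cite{KT}, and we do the same in Section \ref{sec:rest}.

Section \ref{sec:fields} describes the fixed fields by lattices. Section \ref{sec:small} finds their functions of small degree, and Section \ref{sec:unit} solves the unit equation. The smallest cover is obtained in Section \ref{sec:cover}, and the automorphism groups and isomorphism classes in Section \ref{sec:iso}.

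\section{The function fields $\cH_q^G$}\label{sec:fields}

We work over $k=\overline{\F}_p$. We write $f\doteq f'$ if $f/f'\in k^*$, and monomials may have non-zero constant coefficients. The degree of a function on a curve is the degree of its pole divisor.

Let $F$ be a function field of genus $g\ge2$, with a fixed separable closure. A \emph{cover} of $F$ is a subfield $\cH$ of this closure which is isomorphic to some $\cH_q$ and is Galois over $F$, with group $G$ of order prime to $p$.

Statements about large $g$ are proved by considering a sequence of counterexamples with $g\to\infty$. All data, including $p$, may vary along the sequence. We suppress the index and pass to subsequences freely. The symbols $O$, $o$, $\asymp$ and the word ``bounded'' refer to this sequence.

We use the following facts; see \cite[Chapter 11]{HKT} for the first three.
\begin{itemize}
\item[(F1)] A tame extension of a rational function field with at most two branch places is rational.
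\item[(F2)] In a finite automorphism group, the elements that fix a place and act trivially on its cotangent space form a $p$-group. Subfields of $\cH_q$ have $p$-rank zero, so a non-trivial finite $p$-group of automorphisms of such a field fixes one place and acts freely on the others.
\item[(F3)] In genus $g\geq 2$, an automorphism group of order prime to $p$ has order at most $84(g-1)$. In genus one, the stabilizer of a place has order at most $24$.
\item[(F4)] If $q,r>1$ are powers of $p$, then $\gcd(q+1,r-1)\le\sqrt r+1$. Indeed, if the gcd exceeds $2$, then $p$ has even order $2j$ modulo it, $p^j\equiv-1$, and $p^{2j}\le r$.
\end{itemize}

\subsection{Coordinates and special places}

For $w$ in the symmetric group $S_3$ on $\{0,1,2\}$, put $a_i=X_i^qX_{w(i)}$. Let $T$ be the group of diagonal projectivities that fix all ratios $a_i/a_j$.

\begin{lemma}\label{lem:jordan}
There is an absolute constant $J\ge6$ such that, for every cover, the Hermitian curve can be written as $a_0+a_1+a_2=0$ for some $w$, with $[G:G\cap T]\le J$, and with one of the following holding:
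\begin{itemize}
\item[(a)] $G$ consists of monomial matrices;
\item[(b)] $w=1$, and $G$ has a normal subgroup $A_0$ of index at most $J$ consisting of matrices $\diag(1,1,\zeta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The preimage of $G$ in $\mathrm{GU}(3,q)$ has order prime to $p$. By Jordan's theorem it has a normal abelian, hence diagonalizable, subgroup of absolutely bounded index. The invariant form $\sum x_i^qy_i$ on $k^3$ pairs the eigenspace of a character $\chi$ with that of $\chi^{-q}$. If there are three eigenspaces, a suitably scaled eigenbasis gives (a). Otherwise each eigenspace is paired with itself, and has an orthonormal basis by Lang's theorem. This gives (b).
\end{proof}

A cover together with such coordinates is a \emph{presentation} of $F$. Given a presentation, we put
$$A=G\cap T,\quad R=\cH^T=k(a_1/a_0),\quad E=\cH^A=FR,\quad H=\Gal(E/R).$$
The three places $a_i=0$ of $R$ are called \emph{special}.

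Let $\Lambda_0=\{\lambda\in\mZ^3:\sum\lambda_i=0\}$, and let $S_3$ permute the standard basis $e_0,e_1,e_2$. For a lattice $\Lambda\supseteq\Lambda_0$ of index prime to $p$, let $R(\Lambda)$ be generated over $R$ by the elements $a^\lambda=\prod a_i^{\lambda_i}$ with $\lambda\in\Lambda$. By Kummer theory, this is an abelian extension of degree $[\Lambda:\Lambda_0]$, unramified outside the special places, and its intermediate fields correspond to the intermediate lattices. In $R(\Lambda)$ we have
$$\deg a^\lambda=[\Lambda:\Lambda_0]\,\|\lambda\|,\qquad\text{where }\|\lambda\|=\tfrac12\textstyle\sum|\lambda_i|.$$
Since $a^\lambda\doteq X^{(q+w)\lambda}$, we get
$$\cH=R(M(q,w)),\qquad\text{where } M(q,w)=(q+w)^{-1}\Lambda_0.$$
Likewise $R(M(r,v))\simeq\cH_r$ for every power $r>1$ of $p$ and every $v\in S_3$. The index $[M(q,w):\Lambda_0]=|T|$ is one of $(q+1)^2$, $q^2-1$ and $q^2-q+1$.

From now on $\Lambda$ denotes the lattice with $E=R(\Lambda)$. Since $(q+w)\Lambda\subseteq\Lambda_0$, it is stable under $w$. By (F1), all three special places ramify in $E$. In case (a) the group $G$ permutes the $a_i$ up to a common factor, so $G/A$ embeds in the stabilizer of $\Lambda$ in $S_3$.

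\subsection{Minimal presentations}

\begin{lemma}\label{lem:minimal}
Suppose that $\Lambda$ is not a permutation of a lattice $\Lambda_0+\mZ(1,1,-2)/N$. Then there is a pair $(q_0,w_0)$ such that the pairs $(r,v)$ with $\Lambda\subseteq M(r,v)$ are exactly the $(q_0^j,w_0^j)$ with $j\geq1$ odd. For large $g$, the field $R(M(q_0,w_0))$ is a cover of $F$ contained in $\cH$, and it has a presentation with the same $R$ and $E$.
\end{lemma}

\begin{proof}
Let $e$ be the exponent of $\Lambda/\Lambda_0$. Let $W\subseteq S_3$ consist of the permutations that preserve $\Lambda$ and act on $\Lambda/\Lambda_0$ as scalars. A transposition acts trivially only for the excluded lattices. A $3$-cycle acts trivially only if $[\Lambda:\Lambda_0]\le3$, which is impossible as $g\ge2$. So $W$ embeds in $(\mZ/e\mZ)^*$.

We claim that $-1\notin W$. Suppose $(1+v)\Lambda\subseteq\Lambda_0$. If $v$ has order $1$ or $3$, then $\Lambda\subseteq\frac12\Lambda_0$. If $v$ has order $2$, then one special place is unramified. In both cases $E$ would be rational.

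Now $\Lambda\subseteq M(r,v)$ means that $v$ acts as $-r$. The powers of $p$ that equal the non-trivial element $-1$ of $(\mZ/e\mZ)^*/W$ are the odd powers of the smallest one. This proves the first claim. Since $q_0+w_0$ divides $q_0^j+w_0^j$ in $\mZ[w_0]$, the field $\cH^0=R(M(q_0,w_0))$ lies in $\cH$.

In case (a), $G$ preserves $R$ and $E$, and hence $\cH^0$. Its action on $\cH^0$ normalizes the diagonal group, so it is again monomial. In case (b) we have $(q+1)/J\le[\Lambda:\Lambda_0]\le(q_0+1)^2$, so $q=q_0$ for large $g$.
\end{proof}

A presentation as in the lemma is \emph{minimal} if $(q,w)=(q_0,w_0)$. Our aim is to show that all minimal presentations of $F$ have the same cover. The data of a second presentation will be marked by primes.

\begin{lemma}\label{lem:criterion}
For large $g$, two minimal presentations of $F$ satisfy $\cH=\cH'$ if either
\begin{itemize}
\item[(i)] $R=R'$, or
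\item[(ii)] $F\subseteq R(M(r,v))=R'(M(r',v'))$, where $r=O(|H|)$ and $r'=O(|H'|)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) we have $E=E'$, and the special places are the branch places of $E/R$, so Lemma \ref{lem:minimal} applies. In case (ii), $r$ is an odd power of $q$ and $r=O(q^2)$. Hence $(r,v)=(q,w)$, and similarly $(r',v')=(q',w')$.
\end{proof}

\subsection{The exceptional fields}\label{sec:special}

We call $F$ \emph{exceptional} if $k(u^2)\subseteq F\subseteq k(u,y)$ and $[k(u,y):F]\le2$, for a function field $k(u,y)$ with
\begin{equation}\label{eq:exc}
y^n+u^iy^j+u^{i'}=0,\qquad 0<j<n\le4,\quad i,i'\in\mZ.
\end{equation}
The gonality, that is, the least degree of a non-constant function, does not increase on passing to a subfield. So exceptional fields have gonality at most four.

\section{Functions of small degree}\label{sec:small}

\begin{lemma}\label{lem:pencil}
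Let $f$ be a function of degree $\ell<(m^2-1)/4$ on a smooth plane curve of degree $m\ge4$. Then $f$ is the restriction of a unique rational function $\tilde f=P/Q$, where $P,Q$ are coprime forms of a common degree $e<m/2$. Moreover, $e\le2\ell/m$.
\end{lemma}

\begin{proof}
Let $D$ be the pole divisor of $f$, and put $b=\lfloor(m-2)/2\rfloor$. On the curve, all sections of $\mathcal O(j)$ are given by forms. If $\mathcal O(m-3-b)(-D)$ has a section $Q\neq0$, take $P=fQ$. Otherwise the Riemann--Roch theorem gives
$$h^0(\mathcal O(b)(D))=bm+\ell-m(m-3)/2<(b+1)(b+2),$$
so the map $(P,Q)\mapsto P-fQ$ on pairs of forms of degree $b$ has a non-zero kernel. Now cancel common factors. By B\'ezout's theorem the common part of the divisors of $P$ and $Q$ has degree at most $e^2$. Hence $\ell\ge em-e^2\ge em/2$. Uniqueness holds because no non-zero form of degree less than $m$ vanishes on the curve.
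\end{proof}

By uniqueness, the \emph{lift} $\tilde f$ is fixed by every projectivity that preserves the curve and fixes $f$. On the plane, we read $a^\mu$ as $X^{(q+w)\mu}$.

\begin{lemma}\label{lem:lift}
We have $|H|\asymp g$. If $f\in E$ has degree $\ell=O(\sqrt g)$, then $\tilde f$ is a quotient of linear combinations of monomials $a^\mu$ with $\mu\in\Lambda$ and $\|\mu\|=O(\ell/g)$.
\end{lemma}

\begin{proof}
The first claim is equivalent to $|G|\asymp q^2/g$. The Riemann--Hurwitz formula gives the upper bound. Suppose that $(4g+4)|G|<(q+1)^2/6$, and let $D$ be an effective divisor of $F$ of degree $2g+2$. The elements of $L(2D)$ have lifts of degree less than $(q+1)/3$. Clearing denominators, we see that relations $f_3=f_1+f_2$ and $f_3=f_1f_2$ among them also hold for the lifts. So the lifts of a basis of $L(D)$ satisfy all quadratic relations of that basis. A curve embedded by a complete linear system of degree at least $2g+2$ is cut out by quadrics \cite{SD}. We obtain a non-constant rational map from $\mP^2$ to a curve of positive genus, which is impossible.

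For the second claim, $f$ has degree $\ell|A|$ in $\cH$, so $\tilde f=P/Q$ has degree $O(q\ell/g)$. Since $\tilde f$ is $A$-invariant, $A$ acts on all monomials of $P$ and $Q$ by the same character. Divide $P$ and $Q$ by one of these monomials.
\end{proof}

Choose a basis $\lambda,\lambda^*$ of $\Lambda$ that attains the successive minima of $\|\cdot\|$. Put $u=a^\lambda$ and $y=a^{\lambda^*}$, so that $E=k(u,y)$. By Minkowski's theorem, $\|\lambda\|\,\|\lambda^*\|\asymp1/g$. After passing to a subsequence, the presentation is either \emph{balanced}, meaning $\|\lambda\|\asymp g^{-1/2}$, or \emph{unbalanced}, meaning $\|\lambda\|=o(g^{-1/2})$. In the balanced case, Lemma \ref{lem:lift} shows that $E$ has no non-constant function of degree $o(\sqrt g)$.

\begin{proposition}\label{prop:types}
Let the presentation be unbalanced. Then $n:=[E:k(u)]=o(\sqrt g)$, and every function in $E$ of degree $O(\sqrt g)$ lies in $k(u)$. The field $F_0=F\cap k(u)$ has index at most $n$ in $F$, and it is the subfield generated by the functions in $F$ of degree at most $\sqrt g$. Up to renumbering and the sign of $\lambda$, one of the following holds, with $N\to\infty$.
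\begin{itemize}
\item \emph{Cyclic type:} $\lambda=(e_1-e_0)/N$, the extension $F/F_0$ is cyclic, $E=F(u)$, and $k(u)/F_0$ is separable of degree at most $J$.
\item \emph{Trinomial type:} $\lambda=(m,l,-m-l)/N$ with $m,l\ge1$ coprime, and $F=E$.
\item \emph{Dihedral type:} $\lambda=(m,l,-m-l)/N$ with $m=l=1$, and $F$ is the fixed field of an involution $\iota$ of $E$ that exchanges $a_0/a_2$ and $a_1/a_2$ and satisfies $\iota(u)=\pm u$.
\end{itemize}
In the last two types, put $t=-a_0/a_2$. After scaling $u$ we have
\begin{equation}\label{eq:psi}
u^N=t^m(1-t)^l.
\end{equation}
The group $C=\Gal(E/k(t,u))$ is cyclic, and if $h=|C|$, then $|H|=hN$ and $n=h(m+l)=o(N)$. If $n\le4$, then $F$ is exceptional.
\end{proposition}

\begin{proof}
Every vector of $\Lambda$ of norm $O(g^{-1/2})$ is a multiple of $\lambda$. With Lemma \ref{lem:lift} this gives the first claim. It also shows that a permutation preserving $\Lambda$ maps $\lambda$ to $\pm\lambda$.

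Consider case (b) of Lemma \ref{lem:jordan}. Here $E$ contains $(X_1/X_0)^j$ for some $1\le j\le J$, so $\lambda$ is proportional to $e_1-e_0$. Also $\|\lambda\|\ge1/(q+1)$ gives $g=o(q^2)$. So $A_0\ne1$, and $G$ fixes the point $(0:0:1)$ and the line $X_2=0$.

Suppose that $\lambda$ has a zero coordinate, say $\lambda=(e_1-e_0)/N$. Since $(q+w)\lambda$ is integral, $w(2)=2$. The group $Z=\{\diag(1,1,\zeta):\zeta^{q+1}=1\}$ commutes with $G$. We have just seen this in case (b), and in case (a) it holds because $G$ fixes $a_2=X_2^{q+1}$ up to a factor. Since $\cH^Z=k(X_1/X_0)$, we have $k(u)=\cH^{ZA}$ and $F_0=\cH^{ZG}$. This gives the cyclic type.

Otherwise we are in case (a), and $\lambda=(m,l,-m-l)/N$. The only non-trivial permutation that can map $\lambda$ to $\pm\lambda$ is $(0\,1)$, when $m=l=1$. This gives the other two types. The group $C$ is dual to $\Lambda/(\Lambda_0+\mZ\lambda)$, which is cyclic. We have $n=o(N)$ because $N\ge|H|/n$. The images of $e_0-e_2$ and $e_1-e_2$ in $\Lambda/\mZ\lambda\simeq\mZ$ are $\pm hl$ and $\mp hm$. So, after scaling $u$ and $y$, the relation $\sum a_i=0$ becomes $y^n+u^iy^j+u^{i'}=0$ with $0<j<n$. For $n\le4$ this is \eqref{eq:exc}.

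In each type, $F_0$ is rational of index at most $n$ in $F$. Conversely, a function of degree at most $\sqrt g$ in $F$ has degree at most $J\sqrt g$ in $E$, so it lies in $F_0$.
\end{proof}

Thus two presentations of $F$ are both balanced or both unbalanced, and in the second case they have the same field $F_0$. The lattices excluded in Lemma \ref{lem:minimal} have $m=l=1$ and $n=2$, so for large $g$ they occur only for exceptional $F$.

\section{A unit equation}\label{sec:unit}

Let $s\in\{1,2\}$, and let $K=k(\bu,\bu')$ be a field with two separating transcendence bases $\bu=(u_1,\dots,u_s)$ and $\bu'$. An element is \emph{bounded} if it is a root of a non-zero polynomial in $k[\bu][Y]$ of bounded total degree. We assume that $\bu'$ is bounded, and that $\bu$ is bounded with respect to $\bu'$. An element has \emph{bounded support} if it is a unit in the integral closure of $k[\bu,1/\Phi]$, for a polynomial $\Phi\ne0$ of bounded degree. We need three elementary properties.
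\begin{itemize}
\item[(B1)] Boundedness is preserved by the field operations, by the derivations $\partial/\partial u_i$, and by solving equations of bounded degree with bounded coefficients. This follows by taking resultants. In particular, $\bu$ and $\bu'$ define the same notion.
\item[(B2)] Let $v$ be a normalized valuation lying over a prime divisor of $\mP^s$, or over a fixed monomial valuation. If $f\ne0$ is bounded, its equation shows that $v(f)=O(1)$. So a bounded $Q$-th power with $Q\to\infty$ is constant. The same holds in the Galois closure of $K/k(\bu)$.
\item[(B3)] If $f$ has bounded support and $\partial=\partial/\partial u_i$, then $\partial f/f$ is bounded. Indeed, on the normalization of $\mP^s$ in $K$, the form $df/f$ has at most simple poles, along a divisor of bounded degree. The poles of $\partial$ are bounded by the different, which also has bounded degree. So $\partial f/f$ has a pole divisor of bounded degree, and so do the coefficients of its characteristic polynomial.
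\end{itemize}

In this section $a_0=1,a_1,\dots,a_s$ are Laurent monomials in $\bu$. We assume that the $s\times s$ matrix of their exponents has determinant prime to $p$, and that its inverse tends to zero. Let $a'_0=1,a'_1,\dots,a'_s$ be monomials in $\bu'$ with the same properties. A \emph{fractional monomial} is a root, of order prime to $p$, of a monomial.

\begin{proposition}\label{prop:unit}
Suppose that $\eta=\sum a_i/\sum a'_j$ has bounded support. Then, after renumbering, one of the following holds. Here $r$ and $r'$ are powers of $p$ tending to infinity.
\begin{itemize}
\item[(I)] $a_i=\eta a_i'$ for all $i$.
\item[(II)] There are bounded $z,z'\in K$ with $k(z)=k(z')$ such that
$$a_1/a_0\doteq z^{1\pm r},\qquad a'_1/a'_0\doteq (z')^{1\pm r},$$
with independent signs. Let $\Omega$ be the set of $r+1$ places of $k(z)$ formed by the zeros of $1+a_1/a_0$, together with $z=0,\infty$ if the first sign is minus. The primed data give the same set. The pairs $\{z=0,\infty\}$ and $\{z'=0,\infty\}$ are distinct, and they are disjoint unless both signs are minus.
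\item[(III)] We have $s=2$, and $K$ contains the function field $L$ of a projective plane with two systems of linear coordinates $(\alpha_i)$ and $(\alpha_j')$, which share at most one coordinate line. The ratios of the $\alpha_i$ are fractional monomials in $\bu$, and $a_i\doteq\gamma\,\alpha_i\alpha_{\pi(i)}^r$ for some $\pi\in S_3$ and a common factor $\gamma$. The same holds for the primed data, with $r'$ in place of $r$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $b_j=\eta a'_j$, so that $\sum a_i=\sum b_j$.

\medskip
\textbf{Claim 1:} The $a_i$ are linearly independent over the bounded elements, and so are the $b_j$.

The exponent vector of each $a_i/a_j$ with $i\neq j$ tends to infinity. Hence some fixed monomial valuation has $|v(a_i/a_j)|\to\infty$ for all $i\ne j$; for $s=2$, one of any four pairwise independent weight vectors will do. By (B2), the non-zero terms of a relation would have distinct valuations. The same argument applies to the $a'_j$.

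\medskip
\textbf{Claim 2:} There are bounded $\mu_{ji}$ with $b_j=\sum_i\mu_{ji}a_i$ and $\sum_j\mu_{ji}=1$. For each $j$, the ratios of the non-zero terms $\mu_{ji}a_i$ are $Q$-th powers, for a power $Q\to\infty$ of $p$.

For $j\ge1$, there is a constant linear combination $\partial'_j$ of the $u'_i\,\partial/\partial u'_i$ with $\partial'_ja'_i=\delta_{ij}a'_i$. Applying it to $\sum a'_i=\sum a_i/\eta$, we may take $\mu_{ji}=\partial'_j\log(a_i/\eta)$. This is bounded by (B1) and (B3). Put $\mu_{0i}=1-\sum_{j\ge1}\mu_{ji}$.

Let $I_j=\{i:\mu_{ji}\ne0\}$, and suppose that $|I_j|\ge2$. Fix $i_0\in I_j$, and write
$$\mu_{ji}a_i/(\mu_{ji_0}a_{i_0})=\beta_i^Q\qquad(i\in I_j),$$
with $Q$ the largest possible power of $p$. The $\beta_i$ have bounded support. So does $\beta=\sum\beta_i$, since $\beta^Q=b_j/(\mu_{ji_0}a_{i_0})$. Some partial derivative $\partial$ does not kill all the $\beta_i$, and
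$$\sum_{i\in I_j}(\partial\log\beta_i-\partial\log\beta)\,\beta_i=0.$$
The coefficients are bounded, and they are not all zero because $\beta_{i_0}=1$. If $Q$ were bounded, the $Q$-th power of this relation would contradict Claim 1. This proves Claim 2.

\medskip
Divide the indices $i$ into \emph{blocks}, the classes of the finest partition in which each $I_j$ lies in one class. If all blocks are singletons, we have (I). Assume that this is not so. In each block fix an index $i_0$. By Claim 2 there are bounded $\alpha_i$, with $\alpha_{i_0}=1$, such that the ratios of the elements $c_i=a_i/\alpha_i$ within a block are $Q$-th powers. By (B2), the $\mu_{ji}\alpha_i$ with $i\in I_j$ have constant ratios. Write $\mu_{ji}\alpha_i=\kappa_{ji}\alpha'_j$, with $\kappa_{ji}\in k$ and $\alpha'_j$ bounded. Then
\begin{equation}\label{eq:dual}
\alpha_i=\sum_j\kappa_{ji}\alpha'_j,\qquad b_j=\alpha'_jc'_j,\qquad\text{where } c'_j=\sum_i\kappa_{ji}c_i.
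\end{equation}
The matrix $\kappa$ is invertible by Claim 1, and it is block diagonal after renumbering.

Each $\alpha_i$ is a fractional monomial in $\bu$. Indeed, it is a monomial times a $Q$-th power. So, by (B2), it has no zeros or poles over the torus with coordinates $\bu$, and its conjugates over $k(\bu)$ are constant multiples of it. Hence some power of $\alpha_i$, with exponent prime to $p$, is a unit on the torus.

Thus $\bu$ and the $\alpha_i$ generate the character group of a torus $\mathbb T$ whose function field lies in $K$. By \eqref{eq:dual}, the $\alpha_j'$ and $c_j'$ are Laurent polynomials on $\mathbb T$. Within a block, the characters $\alpha_i/\alpha_{i_0}$ with $i\ne i_0$ are independent modulo $p$, since they agree modulo $p$ with the $a_i/a_{i_0}$. The ratios of the $c'_j$ within a block are again $Q$-th powers. So the last two paragraphs, and everything below, also apply with primed and unprimed data interchanged.

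\medskip
\textbf{Claim 3:} The products $\prod\alpha'_j$ and $\prod c'_j$ have the same zero set in $\mathbb T$.

Let $v$ be a normalized valuation of $K$ over a prime divisor of $\mathbb T$. Suppose that all $v(\alpha'_j)$ are zero. Then $Q$ divides every $v(a_j')$, hence every $v(u'_i)$, and (B2) gives $v(\bu')=0$. Suppose instead that all $v(c'_j)$ are zero. Then the $v(a'_j)$ are bounded, and again $v(\bu')=0$, because the inverse of the exponent matrix tends to zero. In both cases $v(\alpha'_j)+v(c'_j)$ is independent of $j$. Now the $\alpha'_j$ have no common zero in $\mathbb T$, since their span contains monomials, and the same holds for the $c'_j$. So all these valuations vanish, which proves Claim 3.

\medskip
\textbf{Case 1:} There is a block of size two, say $\{0,1\}$. Put $z=\alpha_1/\alpha_0$ and $c=c_1/c_0$, and define $z'$ and $c'$ in the same way. The corresponding $2\times2$ block of $\kappa$ is not monomial, and it has as many zero entries as its inverse. So Claim 3 says that $\{z\in S_1\}=\{c\in S_2\}$ in $\mathbb T$, for non-empty finite sets $S_1,S_2\subset k^*$ of equal size. Hence, up to constants, $z$ and $c$ are powers of one primitive character. Counting components shows that their exponents have the same prime-to-$p$ part, up to sign. Therefore $c\doteq z^{\pm r}$ with $r\ge Q$. By symmetry $c'\doteq(z')^{\pm r'}$. We have $r=r'$ because $k(z)=k(z')$ and $k(c)=k(c')$.

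For a place $P$ of $k(z)$, let $\phi(P)$ be the place at which $(\alpha_0:\alpha_1)$ is orthogonal to the value of $(c_0:c_1)$ at $P$. By \eqref{eq:dual}, the primed data define the same map $\phi$. Its fixed places form the set $\Omega$. It exchanges $z=0$ and $z=\infty$ if the sign is plus, and fixes both if the sign is minus. The two pairs in (II) are distinct because the block is not monomial. Both are stable under $\phi$, so a common place is fixed by $\phi$. This gives (II).

\medskip
\textbf{Case 2:} There is a block of size three. Then $\kappa$ has either a row without zeros, or two rows with different supports of size two. The rows of the inverse transpose are proportional to the cross products of the rows of $\kappa$. So some $c'_j$ or some $\alpha'_j$ has three terms.

The exponents of the $\alpha_i$ form a non-degenerate triangle. So do those of the $c_i$, which differ from those of the $a_i$ by a bounded amount. A trinomial with non-degenerate Newton triangle is a monomial times the $p^e$-th power of an irreducible trinomial, for some $e\geq 0$. (Its zero set is the preimage of the line $1+x_1+x_2=0$ under an isogeny, and this is irreducible by Kummer theory.) The irreducible factors of a binomial are binomials. So Claim 3 gives trinomials $\alpha'_j$ and $c'_{j'}$ such that $c'_{j'}$ is a monomial times $(\alpha_j')^r$. Comparing terms yields $c_i\doteq\gamma\alpha_{\pi(i)}^r$.

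Finally, if two of the $\alpha'_j$ were monomials, taking cross products would show that no $c'_j$ has three terms. So the two coordinate systems share at most one line, and we have (III).
\end{proof}

\section{The smallest cover}\label{sec:cover}

We now compare two minimal presentations of a non-exceptional field $F$, with $g\to\infty$.

\subsection{Balanced presentations and the cyclic type}

\begin{proposition}\label{prop:first}
If the presentations are both balanced, or both of cyclic type, then $\cH=\cH'$.
\end{proposition}

\begin{proof}
We first set up the unit equation, with the $a_i$ divided by $a_0$ and the $a'_j$ by $a'_0$.

\medskip
\textbf{Cyclic type.} Take $s=1$ and $K=k(u,u')$. This field is separable of bounded degree over $k(u)$ and over $k(u')$, because $F_0$ is common to the two presentations. Omit the boundedly many places of $K$ that are zeros or poles of $u$ or $u'$, or are ramified over $k(u)$ or $k(u')$. Any other place ramifies in $FK=EK=E'K$ if and only if it is a zero of $1+a_1$, and also if and only if it is a zero of $1+a'_1$. These zeros are simple. So $\eta$ has bounded support.

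\medskip
\textbf{Balanced presentations.} Take $s=2$, and regard $\bu=(u,y)$ as a pair of functions on the plane. Put $S=k(\mP^2)^G$. Then
$$k(\bu)=k(\mP^2)^A=S(a_1,a_2).$$
The Hermitian curve defines a valuation $v$ of $S$ with residue field $F$. It has a unique extension to $k(\bu)$, which is unramified and belongs to the irreducible Laurent polynomial $\sum a_i$. This polynomial has unbounded degree, so non-zero bounded elements are units at $v$. By Lemma \ref{lem:lift}, reduction at $v$ identifies the bounded elements of $S$ with the elements of $F$ of degree $O(\sqrt g)$. The same holds for $S'$. We get a bijection between the bounded elements of $S$ and those of $S'$, and it preserves polynomial relations of bounded degree.

We claim that this bijection extends to an isomorphism $S\to S'$ compatible with reduction. The field $S$ is generated by the coefficients of
$$\prod_{\sigma\in G/A}\bigl(Y_0-\sigma(u)Y_1-\sigma(y)Y_2\bigr).$$
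These have degree $O(q/\sqrt g)$ on the plane, so they are bounded, as in the proof of Lemma \ref{lem:lift}. By the primitive element theorem, $S=k(f_1,f_2,f_3)$ with bounded $f_i$, where $f_1,f_2$ is a separating transcendence basis. Let $\Phi$ be the irreducible relation between the $f_i$. Irreducible relations between bounded elements have bounded degree. So the images of $f_1,f_2$ in $S'$ are algebraically independent, and the three images satisfy $\Phi$. This gives an embedding $S\to S'$, which preserves boundedness by (B1).

The non-zero bounded element $\partial\Phi/\partial f_3$ is a unit at $v$. Hence the surface $\Phi=0$ is generically smooth along the image of the curve, and its local ring there is the valuation ring of $v$. So the embedding is compatible with reduction. It therefore extends the bijection, and it is onto because $S'$ is generated by bounded elements.

Identify $S$ with $S'$, and let $K$ be a compositum of $k(\bu)$ and $k(\bu')$ over $S$. By (B1), each of $\bu,\bu'$ is bounded with respect to the other. Remove from the torus of $\bu$ the branch locus of $K$, and the images of the zeros and poles of $u'$, $y'$ and their Jacobian. This is a curve of bounded degree. Over its complement, the normalization in $K$ is \'etale over both tori. There $\sum a_i$ and $\sum a_j'$ both vanish, to order one, exactly along the divisors over $v$. So $\eta$ has bounded support. The inverses of the exponent matrices are $O(g^{-1/2})$, and Proposition \ref{prop:unit} applies.

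Extend $v$ to $K$, and embed its residue field in the separable closure of $F$. The covers are normal over $F$. So, after changing coordinates by elements of $G$ and $G'$, we may assume that $k(\bu)$ and $k(\bu')$ reduce to $E$ and $E'$ in the given way.

\medskip
We now go through the outcomes of Proposition \ref{prop:unit}.

\medskip
\textbf{Outcome (I).} Here $R=R'$, and Lemma \ref{lem:criterion} applies.

\medskip
\textbf{Outcome (II).} In the balanced case, replace $z$ and $z'$ by their reductions. Put $\tau=a_1/a_0$ and $\tilde E=F(z)=E(z)=E'(z')$. This field has bounded degree over $E$ and over $E'$. It is abelian over $R$ and over $R'$, of degree prime to $p$.

Fix a compatible system of roots of unity. Then each place $P$ of $k(z)$ has a canonical inertia generator $\theta_P\in\Gal(\tilde E/k(z))$. These elements generate the group, and their product is $1$. Since $\tilde E/R$ is abelian, $\theta_P$ has the same value $\theta$ at all zeros of $1+\tau$. The primed data give the same $\theta$, because they give the same $\Omega$. Call $P$ \emph{irregular} if $P\in\Omega$ and $\theta_P\ne\theta$, or if $P\notin\Omega$ and $\theta_P\ne1$. An irregular place lies in both pairs $\{z=0,\infty\}$ and $\{z'=0,\infty\}$.

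Suppose that there is an irregular place. Then it is the only one, and $\tau\doteq z^{1-r}$. As $[E(z):E]$ is bounded, $\Lambda$ contains $(e_1-e_0)/N_1$ for a divisor $N_1\asymp r$ of $r-1$. The integrality of $(q+w)(e_1-e_0)/N_1$ forces $w(2)=2$. If $w=1$, then $N_1$ divides $q+1$, contrary to (F4). So $w=(0\,1)$. The lattice of $\tilde E$ is then stable under $(0\,1)$, so $\tau\mapsto1/\tau$ extends to an automorphism of $\tilde E$. This automorphism preserves $k(z)$ and permutes the zeros of $1+\tau$, so it commutes with $\theta$. It also exchanges $z=0$ and $z=\infty$. Hence both places are irregular, a contradiction.

So $\theta$ generates $\Gal(\tilde E/k(z))$, and $\theta^{r+1}=1$. Hence $\tilde E$ lies in the field $k(z,\xi)$, where $\xi^{r+1}$ is the squarefree polynomial in $z$ that vanishes at the finite places of $\Omega$. This field depends only on $k(z)$ and $\Omega$. The polynomial is $1+\tau$ or $z^r(1+\tau)$, according to the sign. So the field is $R(M(r,1))$ or $R(M(r,(0\,1)))$, and it has the same kind of description over $R'$. Since $r-1\le[\tilde E:R]=O(|H|)$, and similarly for $H'$, Lemma \ref{lem:criterion} applies.

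\medskip
\textbf{Outcome (III).} The field $SL$ contains $S(a_1,a_2)=k(\bu)$, and likewise $k(\bu')$. So $K=L(\bu)=L(\bu')$. The first description shows that $K/L$ is a Kummer extension of degree prime to $p$, generated by fractional monomials in the ratios of the $\alpha_i$. If it is non-trivial, it ramifies along at least two of the lines $\alpha_i=0$. By the second description, it ramifies only along the lines $\alpha_j'=0$. Hence $K=L$.

Thus $\Lambda$ has bounded index in $M(r,\pi^{-1})$. The residue field of $K$ contains $R(M(r,\pi^{-1}))$, and a comparison of degrees over $R$ shows that they are equal. The same holds for the primed data, so Lemma \ref{lem:criterion} applies again.
\end{proof}

\subsection{The trinomial and dihedral types}\label{sec:rest}

Consider a presentation of one of these types. Since $F$ is not exceptional, $n\ge5$. By \eqref{eq:psi},
\begin{equation}\label{eq:dlog}
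\frac{du}{u}=\frac{m-(m+l)t}{N\,t(1-t)}\,dt.
\end{equation}
Put $t_0=m/(m+l)\in\mP^1(k)$. This is a special place exactly when $p$ divides $ml(m+l)$, and in that case $E/k(u)$ is unramified outside $u=0,\infty$. Otherwise there are $N$ further branch places. Over each of them lie $h$ places of ramification index two and $n-2h$ unramified places.

By Proposition \ref{prop:types}, the group $\Gamma=\aut(E)$ preserves $k(u)$. Let $\Gamma_0$ be the kernel of its action on $k(u)$.

\begin{lemma}\label{lem:deck}
Either $\Gamma_0=C$ and $E/k(u)$ is not Galois, or $m=l=1$ and $\Gamma_0$ is dihedral of order $2h=n\geq 6$, with rotation subgroup $C$.
\end{lemma}

\begin{proof}
There is no field strictly between $k(u^N)$ and $k(t)$. Indeed, in an intermediate field, $u^N$ has either one zero, which is totally ramified over $k(u^N)$, or two zeros, which are totally ramified in $k(t)$. The degree of the extension in question then divides both $m$ and $l$.

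Hence the group $\Gamma_1=\Gamma_0H$ is either $H$, in which case $\Gamma_0=C$, or has fixed field $k(u^N)$. Assume the latter. If $m=l=1$, an element of $\Gamma_0\setminus C$ maps $t$ to $1-t$, and so maps $y$ to a constant multiple of $u^i/y$ for some $i$. It is therefore an involution inverting $C$, as required.

It remains to exclude $m\ne l$. Let $\epsilon_0,\epsilon_1$ be the ramification indices of $t=0,1$ in $E$. As $E/k(u^N)$ is Galois, $m\epsilon_0=l\epsilon_1$, and so $p\nmid ml$. No fibre contains both ramified and unramified places, so $t_0$ is special. Hence $p$ divides $m+l$.

The abelian group $H$ is maximal in $\Gamma_1$, and it is not normal since $m\neq l$. Two distinct conjugates of $H$ generate $\Gamma_1$, so they meet exactly in the centre $Z$. Thus $\Gamma_1/Z$ acts on the $m+l$ cosets of $H$ as a primitive Frobenius group. Its kernel is nilpotent by Thompson's theorem, hence elementary abelian. So $r=m+l$ is a power of $p$, and $\Gamma_1$ has a normal Sylow $p$-subgroup $P\subseteq\Gamma_0$ of order $r$. By (F1), $E^P$ is rational, so it equals $k(u)$ by Proposition \ref{prop:types}. Thus $n=r$.

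The inertia group in $\Gamma_1$ of a zero of $u$ is cyclic of order prime to $p$, so it fixes a coset of $H$. Its orbits on the cosets have lengths $m$ and $l$. So we may assume $m=1$ and $l=r-1$, and then $r-1$ divides $\epsilon_0$. Since $w$ maps $\lambda$ to $\pm\lambda$, we have $w=1$, so $\epsilon_0$ divides $q+1$. Now (F4) gives $n=r\le4$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:intrinsic}
If two presentations of trinomial or dihedral type have $E=E'$, then $R=R'$.
\end{lemma}

\begin{proof}
We describe $H$ in terms of $E$ alone.

\medskip
\textbf{Claim 1:} $\Gamma$ preserves the pair of places $u=0,\infty$ of $k(u)$.

The group $\Gamma/\Gamma_0\subset\mathrm{PGL}(2,k)$ contains the scalings of $u$ by all $N$-th roots of unity. By Dickson's classification \cite[Theorem A.8]{HKT}, it is cyclic or dihedral, or it has a $p$-subgroup of order at least $N-1$. The claim holds in the first two cases.

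In the last case, let $P$ be a Sylow $p$-subgroup of $\Gamma$. It acts on the fibre over $k(u)$ that contains its fixed place. Since $|P|>n$, (F2) shows that this place is totally ramified over $k(u)$. There are at least two places over $u=0$, and outside $u=0,\infty$ the ramification indices are at most two. So this place is the pole of $u$, and it is the only totally ramified place. Hence $\Gamma$ fixes it, $P$ is normal, and $\Gamma/P$ is cyclic. This excludes the dihedral case of Lemma \ref{lem:deck}, where the commutator subgroup of $\Gamma_0$ is non-trivial of order prime to $p$. So $\Gamma_0=C$, and $P$ acts faithfully on $k(u)$.

The group $H$ acts faithfully on $E^P$ and fixes a place. Moreover,
$$2g(E^P)-2\le(2g(E)-2)/|P|<|H|/|P|.$$
By (F3), $E^P$ is rational. Write $E^P=k(x)$, where $H$ scales $x$ and $x$ has the same pole as $u$. The function $\tilde u=\prod_{\sigma\in P}\sigma(u)$ is a polynomial in $x$ of degree $n<|H|$, and $H$ scales it. Hence $\tilde u\doteq x^n$. So $E=k(u,x)$ is Galois over $k(u)$, contrary to Lemma \ref{lem:deck}. This proves Claim 1.

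\medskip
No other pair of places is stable under $H$. So the group $\Gamma^+=\{\sigma\in\Gamma:\sigma(u)\doteq u\}$ depends only on $E$.

\medskip
\textbf{Claim 2:} $\Gamma^+=\Gamma_0H$.

The group $\Gamma^+$ fixes $du/u$. By \eqref{eq:dlog}, the zeros of this differential in $E$ are the places over $t_0$, which form one $H$-orbit. So it suffices to consider an element $\sigma\in\Gamma^+$ that fixes one of these places.

If $t_0$ is not special, then $u$ is finite and non-zero at this place, so $\sigma\in\Gamma_0$. Otherwise, let $\epsilon$ be the ramification index of $t_0$ in $E$. The zero has order $\epsilon-1$, so $\sigma$ acts on the cotangent space by an $\epsilon$-th root of unity. After multiplication by an element of $H$, it has $p$-power order by (F2), and then it lies in $\Gamma_0$. This proves Claim 2.

\medskip
If $\Gamma_0$ is cyclic, then $H=\Gamma^+$. Otherwise $H$ is the centralizer in $\Gamma^+$ of the unique cyclic subgroup of index two in $\Gamma_0$. In both cases $R=E^H$ depends only on $E$.
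\end{proof}

\begin{proposition}\label{prop:second}
If the presentations are both unbalanced, then they have the same type, and $\cH=\cH'$.
\end{proposition}

\begin{proof}
In the dihedral type, the group $\langle H,\iota\rangle$ has fixed field $k(u^N)$. So $\Gamma_0$ is dihedral, and $E/F_0$ is Galois with group $D=\Gamma_0\langle\iota\rangle$. As $\iota$ inverts $C$ and $h\ge3$, the extension $F/F_0$ is not Galois, and $E$ is its Galois closure. In the trinomial type, $F/F_0$ is not cyclic, by Lemma \ref{lem:deck}. So if one presentation has cyclic type, then both do, and Proposition \ref{prop:first} applies. If both have trinomial type, or both have dihedral type, then $E=E'$, and Lemmas \ref{lem:intrinsic} and \ref{lem:criterion} apply.

Suppose finally that the first has dihedral type and the second has trinomial type. Then $p\ne2$, since $|G|$ is even. The group $\aut(F/F_0)$ is a quotient of the centralizer of $\iota$ in $\Gamma_0$, which has exponent at most two. It contains $C'$, so $h'\le2$. Since $n'\ge5$ is a multiple of $h'$, we get $n'-2h'\ge2$. Thus, with at most two exceptions, every branch place of $F/F_0$ has at least two unramified places of $F$ over it.

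So, for all but boundedly many of the $N$ branch places $u^N=1/4$ of $E/k(u)$, the inertia involutions fix at least two cosets in $D/\langle\iota\rangle$. Such an involution is conjugate to $\iota$. Hence $\iota\in\Gamma_0$, $F_0=k(u)$, and $h$ is even. The conjugates of $\iota$ generate a subgroup of index two in $\Gamma_0$. Its fixed field is a quadratic extension of $k(u)$ with at most four branch places. It has genus at most one, so it is generated by functions of degree $O(n)$ in $E$. This contradicts Proposition \ref{prop:types}.
\end{proof}

We collect the results of this section.

\begin{theorem}\label{thm:cover}
There is an absolute constant $g_0$ with the following property. Let $F$ be a non-exceptional function field of genus at least $g_0$ that has a cover. Then $F$ has a cover $\widehat F\simeq\cH_r$ that is contained in all its covers, and every cover is isomorphic to $\cH_q$ with $q$ an odd power of $r$. For any presentation, $\widehat F$ is the field $R(M(q_0,w_0))$ of Lemma \ref{lem:minimal}.
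\end{theorem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $g\to\infty$. By Lemma \ref{lem:minimal} and the remark after Proposition \ref{prop:types}, every cover $\cH\simeq\cH_q$ contains a cover with a minimal presentation, and $q$ is an odd power of its parameter $q_0$. By Propositions \ref{prop:first} and \ref{prop:second}, any two covers with minimal presentations are equal. This is a contradiction.
\end{proof}

\section{Automorphism groups and isomorphism classes}\label{sec:iso}

\begin{theorem}\label{thm:main}
Let $q$ be any power of a prime $p$, and let $G\subset\PGU(3,q)$ have order prime to $p$. Assume that $F=\cH_q^G$ is non-exceptional, for example of gonality at least five, and has genus at least $g_0$. Write $\widehat F\simeq\cH_r$ and $\widehat G=\Gal(\widehat F/F)\subset\PGU(3,r)$. Then
$$\aut(F)\simeq N_{\PGU(3,r)}(\widehat G)/\widehat G.$$
If $F'=\cH_{q'}^{G'}$ is another such field of characteristic $p$, then every isomorphism $F\to F'$ extends to an isomorphism $\widehat F\to\widehat{F'}$. In particular, $F\simeq F'$ if and only if $r=r'$ and the groups $\widehat G$ and $\widehat{G'}$ are conjugate in $\PGU(3,r)$.
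\end{theorem}

\begin{proof}
An isomorphism $F\to F'$ extends to the separable closures. The extension maps the covers of $F$ onto those of $F'$, so it maps $\widehat F$ onto $\widehat{F'}$ by Theorem \ref{thm:cover}. The remaining statements follow from Galois theory.
\end{proof}

\begin{corollary}\label{cor:main}
Assume in addition that $g(F)\ge q^{2/3}/2$, or that $\log_pq$ is a power of two. Then $\aut(F)\simeq N(G)/G$. For $G'\subset\PGU(3,q)$ of order prime to $p$, we have $\cH_q^{G'}\simeq F$ if and only if $G'$ is conjugate to $G$.
\end{corollary}

\begin{proof}
We have $q=r^j$ with $j$ odd, and $g(F)\le r(r-1)/2$. Either assumption forces $j=1$. The same applies to any $\cH_q^{G'}$ isomorphic to $F$.
\end{proof}

As $\PGU(3,q)$ is defined over $\F_{q^2}$, the corollary also describes the automorphisms and isomorphisms over $\F_{q^2}$.

\subsection{Two examples}

The field $\cF_i$ of the introduction is the fixed field of $\diag(\zeta,\zeta^{-i},1)$, where $\zeta$ has order $d$. Its lattice is
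$$\Lambda=\tfrac12\Lambda_0+\mZ\,\nu_i/d,\qquad\text{where }\nu_i=(i,1,-i-1).$$
Let $q$ be large, and suppose that $\cF_i$ has gonality at most four. Then Proposition \ref{prop:types} applies with $n\le4$. The gcd condition excludes the cyclic type, and $\frac12\Lambda_0\subseteq\Lambda$ makes $h$ even. So $\lambda$ is a permutation of $\pm(1,1,-2)/(2d)$, and $\cF_i\simeq\cF_1$.

For all other $i$, Corollary \ref{cor:main} applies. The generator has distinct eigenvalues, so only monomial matrices can conjugate one of these groups to another. Hence $\cF_i\simeq\cF_j$ exactly when $\nu_i$ is proportional modulo $d$ to a permutation of $\nu_j$. The group $\aut(\cF_i)$ has order $6(q+1)$ if $i^2+i+1\equiv0\pmod d$, and $2(q+1)$ otherwise. These are the isomorphisms and the groups found in \cite{Nie}.

For a non-abelian example, let $p\ge5$, and let $q$ be the least power of $p$ with $m\mid q+1$. Assume that such a power exists and that $b=(q+1)/m\ge4$. Let $G$ be generated by the coordinate permutations and the diagonal group $A\simeq(\mZ/b\mZ)^2$. Then $F$ belongs to the quotient of the Fermat curve of degree $m$ by $S_3$, whose genus is asymptotic to $m^2/12$. For large $m$ the presentation is minimal and balanced.

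The group $A$ is the only abelian subgroup of $G$ of order $b^2$, so $N(G)$ is monomial. Hence $N(G)/G$ is the group of $S_3$-invariants in $T/A$, which is trivial. So $\aut(F)=1$ for all $m$ beyond an absolute constant. In characteristic zero, the corresponding statement for $m\ge11$ prime to $6$ is due to Tafazolian \cite{Taf}.

\subsection{The hypotheses cannot be dropped}\label{sec:sharp}

\begin{proposition}
The conclusion of Corollary \ref{cor:main} fails
\begin{itemize}
\item[(i)] for certain groups of order prime to $p$ whose fixed fields have gonality four and genus $(q-2)/2$, with $q$ arbitrarily large;
\item[(ii)] for every $p\ge5$, for certain $p$-groups whose fixed fields have gonality $p$ and arbitrarily large genus, with $\log_p q$ a power of two.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $q$ be a large odd power of $2$, and put $m=(q+1)/3$. Let $G$ be generated by $\diag(\zeta^3,1,\zeta^{-1})$, where $\zeta$ has order $q+1$. The fixed field is generated by $y=(X_0/X_1)^m$ and $u=X_0X_2^3/X_1^4$, which satisfy
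$$y^4+y=u^m.$$
It has genus $(q-2)/2$, and gonality four by Proposition \ref{prop:types}. The translations of $y$ by $\F_4$ form a group of order four. However, $N(G)$ is monomial, so its order divides $6(q+1)^2$, which is not a multiple of four.

(ii) Fix $b\ge2$, and let $q=p^n$ with $n$ a large power of two. A Sylow $p$-subgroup $U$ of $\PGU(3,q)$ has exponent $p$. Its centre $Z$ has order $q$ and rational fixed field, and $U/Z\simeq\F_p^{2n}$. Fix a subgroup $W$ of index $p$ in $Z$. Commutators modulo $W$ define a symplectic form on $U/Z$, which has at least $p^{(n-b)(n-b+1)/2}$ isotropic subspaces of dimension $n-b$. Each of them is the image of a group $G\subset U$ with $G\cap Z=W$.

If $G\subset U$ has $|G\cap Z|=p^i$ and $|G|=p^{i+j}$, then $\cH_q^G$ has genus $p^{n-j}(p^{n-i}-1)/2$, by \cite[Theorem 3.2]{GSX}. So all our fixed fields have genus $p^b(p-1)/2>(p-1)^2$. Each has a rational subfield of index $p$, and hence gonality $p$ by Castelnuovo's inequality.

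The tricanonical embedding shows that the number of curves of this fixed genus over $\F_{q^2}$ is at most a fixed power of $q$. Also $|\PGU(3,q)|<q^8$. The number of groups $G$ grows faster than any fixed power of $q$. So, for large $n$, two non-conjugate groups have isomorphic fixed fields.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBTZ} D. Bartoli, H. Borges, M. Timpanella and G. Zini, Maximal curves with trivial automorphism group, arXiv:2610.35788.

\bibitem{BMNQ} P. Beelen, M. Montanucci, J. T. Niemann and L. Quoos, Some families of non-isomorphic maximal function fields, arXiv:2404.14179.

\bibitem{CC} W. Castryck and F. Cools, Linear pencils encoded in the Newton polygon, \emph{Int. Math. Res. Not.} (2017), 2998--3049.

\bibitem{DM} H. Derksen and D. Masser, Linear equations over multiplicative groups, recurrences, and mixing I, \emph{Proc. Lond. Math. Soc.} 104 (2012), 1045--1083.

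\bibitem{GSX} A. Garcia, H. Stichtenoth and C.-P. Xing, On subfields of the Hermitian function field, \emph{Compositio Math.} 120 (2000), 137--170.

\bibitem{GHKT} M. Giulietti, J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, Curves covered by the Hermitian curve, \emph{Finite Fields Appl.} 12 (2006), 539--564.

\bibitem{GR} S. Greco and G. Raciti, The L\"uroth semigroup of plane algebraic curves, \emph{Pacific J. Math.} 151 (1991), 43--56.

\bibitem{GST} J. P. Guardieiro, Y. da Silva and S. Tafazolian, On the maximality, Weierstrass semigroups, and automorphism group of the curve $Y^{q+1}=X^n(X^n+1)$, arXiv:2605.25257.

\bibitem{HKT} J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton University Press, 2008.

\bibitem{KT} A. Kazemifard and S. Tafazolian, Automorphisms of Kummer and Artin--Schreier curves defined by Chebyshev polynomials, arXiv:2611.10255.

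\bibitem{Laz} R. Lazarsfeld, Lectures on linear series, in \emph{Complex Algebraic Geometry}, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997, 161--219.

\bibitem{Leo} H.-W. Leopoldt, \"Uber die Automorphismengruppe des Fermatk\"orpers, \emph{J. Number Theory} 56 (1996), 256--282.

\bibitem{Nie} J. Niemann, Non-isomorphic maximal function fields of genus $q-1$, arXiv:2412.04952.

\bibitem{SD} B. Saint-Donat, Sur les \'equations d\'efinissant une courbe alg\'ebrique, \emph{C. R. Acad. Sci. Paris S\'er. A} 274 (1972), 324--327.

\bibitem{Taf} S. Tafazolian, Fermat quotients with CM Jacobians and trivial automorphism group, arXiv:2611.08176.

\bibitem{Vol} J. F. Voloch, Diagonal equations over function fields, \emph{Bol. Soc. Brasil. Mat.} 16 (1985), 29--39.

\bibitem{Zhu} X. Zhuang, An upper bound for an exceptional automorphism group, arXiv:2609.03050.

\end{thebibliography}

\end{document}
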